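\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}

\newtheorem{mresult}{Main Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\conn}{\lambda_{\mathrm{max}}}
\newcommand{\ideal}[1]{\mathop{\downarrow}#1}
\newcommand{\MPS}{\mathcal{L}(\mathcal{M},\leadsto)}
\newcommand{\OPT}{\mathrm{OPT}}

\title{One Greedy Algorithm for Matroidal Prerequisite Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a matroidal prerequisite system, letters are selected one at a time, a poset lists the prerequisites of each letter, and the span of a matroid decides when they have been met.
Streit and Garg gave approximation guarantees for these systems in terms of the largest rank $\Delta$ of a principal ideal and the largest value $\conn$ of the matroid's connectivity function.
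Their proof uses four algorithms and the theory of strong polymatroid greedoids.

We give a short proof from the definitions, using one greedy algorithm and one charging lemma.
With $c=\min\{\Delta,1+\conn\}$, the algorithm is a $c$-approximation for nonnegative additive objectives and a $(1+c)$-approximation for monotone submodular objectives.
When $\Delta\geq 2$, this improves their randomized ratio $\Delta^2(1-1/e-\delta)^{-1}$ to a deterministic $1+\Delta$.
When $\Delta=1$, the system is an ordinary matroid, and that ratio is the classical guarantee of continuous greedy.
\end{abstract}

\section{Introduction}\label{sec:intro}

A task may depend on a capability that several different sets of earlier tasks can supply.
Streit and Garg \cite{SG26} model this with a \emph{matroidal prerequisite system (MPS)}, built from a matroid $\mathcal{M}$ and a poset on the same alphabet $\Sigma$.
A feasible word lists an independent set in such a way that each prerequisite of a letter is spanned by the time that letter has been written.
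The problem is to find a feasible word whose set of letters has the largest value.

The guarantees of \cite{SG26} depend on two parameters.
Writing $r$ for the rank function of $\mathcal{M}$, and $\ideal y$ for the letter $y$ together with its prerequisites, these are
\[
    \Delta\triangleq\max_{y\in\Sigma} r(\ideal y)
    \qquad\text{and}\qquad
    \conn\triangleq\max_{X\subseteq\Sigma}\lambda(X),
    \quad\text{where }\lambda(X)\triangleq r(X)+r(\Sigma\setminus X)-r(\Sigma).
\]
We prove their main theorem in the following stronger form.

\begin{mresult}[Theorems~\ref{thm:add},~\ref{thm:sub}, and~\ref{thm:rand}]\label{mr:alg}
    For an MPS, put $c=\min\{\Delta,1+\conn\}$.
    \begin{enumerate}
        \item Nonnegative additive maximization has a deterministic polynomial-time $c$-approximation.
        \item For monotone submodular maximization, the same algorithm is a $(1+c)$-approximation, and in particular a $(2+\conn)$-approximation.
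        \item For each $0<\delta<1-1/e$, monotone submodular maximization has a randomized polynomial-time $\Delta^2(1-1/e-\delta)^{-1}$-approximation.
    \end{enumerate}
\end{mresult}

Items 1 and 3, with the ratio $2+\conn$ from item 2, make up Main Result 1 of \cite{SG26}.
The ratio $1+\Delta$ contained in item 2 is new, and it implies item 3 whenever $\Delta\geq 2$.
At $\Delta=1$, item 3 is exactly the theorem of Calinescu, Chekuri, P\'al, and Vondr\'ak on submodular maximization over a matroid \cite{CCPV11}.
Like \cite{SG26}, we quote that theorem, but we need it only in this case.
Everything else in Main Result~\ref{mr:alg} is proved from the definitions and textbook properties of matroid rank.

The idea is as follows.
Adding a minimal unspanned letter to a feasible word enlarges its span by a \emph{block} of letters, and any letter of that block could have been added in its place.
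So we may take the best letter of each block.
No basis has more than $1+\conn$ letters in a block, which gives the guarantees in $\conn$ however the blocks are chosen.
We use this freedom to steer toward the most valuable unspanned letter.
Reaching it takes at most $\Delta$ steps, which gives the guarantees in $\Delta$.

Streit and Garg also prove a hardness result, by reduction from Densest $k$-Subgraph.
Their reduction is already elementary, and we include a condensed version for completeness.
We state it without a complexity hypothesis, for a reason given in Remark~\ref{rem:eth}.

\begin{mresult}[after \cite{SG26}]\label{mr:hard}
    Let $\rho\geq 1$ be a nondecreasing function.
    A polynomial-time $\rho(\min\{\Delta,\conn\})$-approximation for nonnegative additive maximization over an MPS yields a polynomial-time $2\rho(N^3)$-approximation for Densest $k$-Subgraph on $N$-vertex graphs.
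\end{mresult}

\paragraph{Overview}
Section~\ref{sec:related} compares our argument with earlier ones, and Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:mps} defines an MPS and proves the one structural fact we need.
Section~\ref{sec:greedy} gives the algorithm and proves Main Result~\ref{mr:alg}.
Section~\ref{sec:hard} proves Main Result~\ref{mr:hard}.

\section{Related Work}\label{sec:related}

The closest work is \cite{SG26}, which contains the only earlier proof we know of.
It first identifies every MPS with a strong polymatroid greedoid, in the sense of \cite{SG24}, and derives a fill-in lemma from the greatest representation of that greedoid.
The bounds in $\Delta$ then come from a polymatroid relaxation and, for submodular objectives, from continuous greedy on an auxiliary matroid.
The bounds in $\conn$ come from algorithms that insert letters into the middle of a word according to adjusted weights, and whose analysis must track the order of insertion.
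Our proof uses none of these constructions.
The equivalence with greedoids is a structural result of separate interest, and we do not reprove it.

Three ingredients of our proof have counterparts in \cite{SG26}.
Their Section 5.1 selects valuable letters and then fills in prerequisites.
Their Section 6.1 uses connectivity to bound the part of a basis that lies between two consecutive flats.
Our Lemma~\ref{lem:step} is close to their verification of optimism in their Section 4.1.
What we add is the observation that the connectivity guarantee needs only a greedy choice inside each block of an arbitrary feasible chain.
The word can therefore be built from left to right, and one run meets both guarantees.

The charging itself follows the classical analyses of greedy algorithms for independence systems \cite{KH78,FNW78}; see also the treatment of $p$-systems in \cite{CCPV11}.
Taking the best element of each block in turn is the locally greedy heuristic of Fisher, Nemhauser, and Wolsey \cite{FNW78}.
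Splitting a matroid into blocks along a maximal chain of flats is a standard device.
Gottschalk and Peis \cite{GP15} adapt the greedy analysis to poset matroids, where prerequisites must themselves be selected and the objective has diminishing returns along the order.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Sigma$ is a nonempty finite alphabet, and $X+y$ abbreviates $X\cup\{y\}$.
Algorithms are given the poset, a rank oracle for the matroid, and a value oracle for the objective.

\paragraph{Matroids}
Let $\mathcal{M}$ be a loopless matroid on $\Sigma$ with rank function $r$, and put $R=r(\Sigma)$.
The \emph{span} of $X$ is $\sigma(X)=\{y\mid r(X+y)=r(X)\}$, and a \emph{flat} is a set equal to its span.
We use the submodular inequality $r(X\cap Y)+r(X\cup Y)\leq r(X)+r(Y)$ and the exchange property
\begin{equation}\label{eq:exchange}
    u\in\sigma(X+z)\setminus\sigma(X)\implies\sigma(X+u)=\sigma(X+z).
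\end{equation}
See \cite{Oxl11} for both.

\paragraph{Submodularity}
An objective $f:2^\Sigma\to\mathbb{R}$ is always monotone, with $f(\varnothing)=0$.
Write $(f/X)(y)=f(X+y)-f(X)$.
We call $f$ \emph{submodular} if $(f/X)(y)\geq(f/Y)(y)$ for all $X\subseteq Y$ and all $y$, and \emph{additive} if $f(X)=\sum_{y\in X}w(y)$ for some weights $w\geq 0$.

\paragraph{Order and Words}
Let $\leadsto$ be a strict partial order on $\Sigma$.
When $p\leadsto y$, we call $p$ a \emph{prerequisite} of $y$.
An \emph{ideal} is a set containing all prerequisites of its members, and $\ideal y$ is the smallest ideal containing $y$.
Words have no repeated letters.
The empty word is $\epsilon$, and $\widetilde{\alpha}$ is the set of letters of a word $\alpha$.

\section{Matroidal Prerequisite Systems}\label{sec:mps}

\begin{definition}[\cite{SG26}]\label{def:mps}
    A word is \emph{feasible} if its letters form an independent set and, for each of its prefixes $\alpha x$ with last letter $x$, every prerequisite $p$ of $x$ satisfies
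    \begin{equation}\label{eq:feasible}
        p\in\sigma(\widetilde{\alpha})\qquad\text{or}\qquad\sigma(\widetilde{\alpha}+p)=\sigma(\widetilde{\alpha}+x).
    \end{equation}
    The set $\MPS$ of feasible words is a \emph{matroidal prerequisite system} if $\sigma(\widetilde{\alpha})$ is an ideal for every feasible $\alpha$.
\end{definition}

From now on $\MPS$ is an MPS, and $\OPT$ is the maximum of $f(\widetilde{\alpha})$ over feasible words $\alpha$.
The requirement that spans be ideals enters the analysis only through the next lemma.

\begin{lemma}\label{lem:step}
    Let $\alpha$ be feasible, let $F=\sigma(\widetilde{\alpha})$, and let $z\notin F$ have all its prerequisites in $F$.
    Then for every $x\in\sigma(F+z)\setminus F$, the word $\alpha x$ is feasible and $\sigma(\widetilde{\alpha}+x)=\sigma(F+z)$.
\end{lemma}
\begin{proof}
    The word $\alpha z$ is feasible by definition, so its span $F'=\sigma(F+z)$ is an ideal.
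    By Eq.~\ref{eq:exchange}, we have $\sigma(\widetilde{\alpha}+u)=F'$ for every $u\in F'\setminus F$, and in particular for $u=x$.
    The set $\widetilde{\alpha}+x$ is independent because $x\notin F$.
    Any prerequisite $p$ of $x$ lies in the ideal $F'$, so either $p\in F$ or $\sigma(\widetilde{\alpha}+p)=F'=\sigma(\widetilde{\alpha}+x)$.
\end{proof}

\section{Greedy Selection Along a Chain of Flats}\label{sec:greedy}

Algorithm~\ref{alg:greedy} works in \emph{phases}.
Each phase fixes the most valuable unspanned letter $y$ as its \emph{target}, and takes \emph{steps} until $y$ is spanned.
Each step enlarges the span in the direction of $y$ and appends the best of the newly spanned letters.
Ties are broken arbitrarily, and neither $\Delta$ nor $\conn$ needs to be known.

\begin{algorithm}[ht]
    \caption{Greedy with Targets}\label{alg:greedy}
    \DontPrintSemicolon
    $\alpha\gets\epsilon$, $F\gets\varnothing$\;
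    \While{$F\neq\Sigma$}{
        choose $y\in\Sigma\setminus F$ maximizing $f(\widetilde{\alpha}+y)$\tcp*{begin a phase}
        \While{$y\notin F$}{
            choose a $\leadsto$-minimal $z\in(\ideal y)\setminus F$\tcp*{begin a step}
            choose $x\in\sigma(F+z)\setminus F$ maximizing $f(\widetilde{\alpha}+x)$\;
            $\alpha\gets\alpha x$, $F\gets\sigma(F+z)$\;
        }
    }
    \Return{$\alpha$}\;
\end{algorithm}

Every prerequisite of $z$ lies in $\ideal y$, and hence in $F$ by the minimality of $z$.
So Lemma~\ref{lem:step} shows inductively that $\alpha$ is feasible and $F=\sigma(\widetilde{\alpha})$ after every step.
Each step raises $r(F)$ by one.
The algorithm therefore stops after $R$ steps, in polynomial time and with $O(R|\Sigma|)$ oracle queries.

Let $S_i$ be the set of the first $i$ letters of the output, let $F_i=\sigma(S_i)$, and put $S=S_R$.
Then $r(F_i)=i$, and the \emph{blocks} $D_i=F_i\setminus F_{i-1}$, for $1\leq i\leq R$, partition $\Sigma$.
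The choice of $x$ in step $i$ says that
\begin{equation}\label{eq:step}
    f(S_{i-1}+u)\leq f(S_i)\qquad\text{for all }u\in D_i.
\end{equation}
We now charge the letters of an arbitrary basis to the gains of the algorithm.

\begin{lemma}\label{lem:charge}
    Let $B$ be a basis of $\mathcal{M}$ and let $c=\min\{\Delta,1+\conn\}$.
    Each $b\in B$ can be given an index $s(b)$ with $b\notin S_{s(b)}$ so that
    \[
        \sum_{b\in B}(f/S_{s(b)})(b)\leq c\cdot f(S).
    \]
\end{lemma}
\begin{proof}
    \emph{If $c=1+\conn$, we charge to steps.}
    The sets $F_i$ and $\Sigma\setminus F_{i-1}$ have intersection $D_i$ and union $\Sigma$.
    Since $B$ is independent and $r$ is submodular,
    \[
        |B\cap D_i|\leq r(D_i)\leq r(F_i)+r(\Sigma\setminus F_{i-1})-r(\Sigma)=1+\lambda(F_{i-1})\leq c.
    \]
    Set $s(b)=i-1$ for $b\in B\cap D_i$.
    By Eq.~\ref{eq:step}, these letters together contribute at most $c\,(f(S_i)-f(S_{i-1}))$.
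    Summing over $i$ gives the claim.

    \emph{If $c=\Delta$, we charge to phases.}
    Consider a phase with target $y$ that consists of steps $s+1,\ldots,t$.
    It enlarges the span using only letters $z\in\ideal y$, so $F_t\subseteq\sigma(F_s\cup\ideal y)$.
    Taking ranks gives $t-s\leq\Delta$.
    The phase ends as soon as $y$ is spanned, so $y\in D_t$.
    The choice of $y$, monotonicity, and Eq.~\ref{eq:step} now give, in turn,
    \begin{equation}\label{eq:phase}
        f(S_s+u)\leq f(S_s+y)\leq f(S_{t-1}+y)\leq f(S_t)\qquad\text{for all }u\notin F_s.
    \end{equation}
    List $B$ as $b_1,\ldots,b_R$, with letters from earlier blocks first.
    Then $b_i\notin F_{i-1}$, as otherwise a set of rank $i-1$ would contain the $i$ independent letters $b_1,\ldots,b_i$.
    For the phase above, set $s(b_i)=s$ for $s<i\leq t$.
    These letters lie outside $F_s$ and number at most $\Delta$, so by Eq.~\ref{eq:phase} they together contribute at most $\Delta\,(f(S_t)-f(S_s))$.
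    Summing over the phases gives the claim.
\end{proof}

For the next two theorems, let $B$ be a basis maximizing $f$, and take $c$ and $s(b)$ from Lemma~\ref{lem:charge}.
The letters of any feasible word extend to a basis and $f$ is monotone, so $\OPT\leq f(B)$.

\subsection{Additive Maximization}

\begin{theorem}\label{thm:add}
    If $f$ is additive, then Algorithm~\ref{alg:greedy} achieves $f(S)\geq\OPT/\min\{\Delta,1+\conn\}$.
\end{theorem}
\begin{proof}
    Since $b\notin S_{s(b)}$, we have $(f/S_{s(b)})(b)=w(b)$.
    So Lemma~\ref{lem:charge} reads $f(B)\leq c\cdot f(S)$.
\end{proof}

\subsection{Monotone Submodular Maximization}

\begin{theorem}\label{thm:sub}
    If $f$ is submodular, then Algorithm~\ref{alg:greedy} achieves $f(S)\geq\OPT/\min\{1+\Delta,2+\conn\}$.
\end{theorem}
\begin{proof}
    Monotonicity, submodularity with $S_{s(b)}\subseteq S$, and Lemma~\ref{lem:charge} give
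    \[
        f(B)\leq f(S\cup B)\leq f(S)+\sum_{b\in B}(f/S)(b)\leq f(S)+\sum_{b\in B}(f/S_{s(b)})(b)\leq(1+c)\,f(S).\qedhere
    \]
\end{proof}

It remains to deduce the randomized guarantee.
For the case $\Delta=1$ we quote the following result.

\begin{theorem}[\cite{CCPV11}]\label{thm:ccpv}
    Given a matroid on $\Sigma$, a monotone submodular $f$ with $f(\varnothing)=0$, and $\delta>0$, a randomized algorithm finds in time polynomial in $|\Sigma|$ and $1/\delta$ an independent set $X$ such that $\mathbb{E}[f(X)]\geq(1-1/e-\delta)f(Y)$ for every independent set $Y$.
\end{theorem}

\begin{theorem}\label{thm:rand}
    If $f$ is submodular and $\delta>0$, then a randomized algorithm finds in time polynomial in $|\Sigma|$ and $1/\delta$ a feasible word $\alpha$ with $\mathbb{E}[f(\widetilde{\alpha})]\geq(1-1/e-\delta)\,\OPT/\Delta^2$.
\end{theorem}
\begin{proof}
    Compute $\Delta$ with $|\Sigma|$ rank queries.
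    If $\Delta\geq 2$, then $1+\Delta\leq\Delta^2$ and Theorem~\ref{thm:sub} suffices.
    If $\Delta=1$, then $p\leadsto x$ forces $r(\{p,x\})=1$.
    As there are no loops, $p$ and $x$ are parallel, so the second alternative in Eq.~\ref{eq:feasible} always holds.
    Thus every ordering of every independent set is feasible, and we output the set from Theorem~\ref{thm:ccpv} in any order.
\end{proof}

This completes the proof of Main Result~\ref{mr:alg}.

\begin{remark}
    Theorems~\ref{thm:add} and~\ref{thm:sub} were proved with $f(B)$ in place of $\OPT$.
    Their ratios therefore hold even against the best independent set, chosen with no regard for prerequisites.
\end{remark}

\section{Hardness of Approximation}\label{sec:hard}

Densest $k$-Subgraph asks for $k$ vertices of a graph that induce as many edges as possible.
The construction below is that of \cite[Section 7]{SG26}, with each vertex and its dummy letters merged into one group.

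\begin{proof}[Proof of Main Result~\ref{mr:hard}]
    Let the graph have $N$ vertices and $m$ edges, where we may assume $m\geq 1$ and $2\leq k\leq N$.
    Give each vertex a group of $m+1$ letters of weight zero.
    Give each edge a letter of weight one, whose prerequisites are the letters in the groups of its two endpoints.
    Let $\mathcal{M}$ be uniform of rank $R=(k+1)(m+1)-1\leq N^3$, so that $\Delta,\conn\leq N^3$.
    Every set of fewer than $R$ letters is a flat, so by Eq.~\ref{eq:feasible} the letters of a feasible word shorter than $R$ form an ideal.
    A feasible word of length $R$ spans $\Sigma$.
    Hence this is an MPS.

    If $k$ vertices induce $q$ edges, then listing their groups followed by those edges gives a feasible word of weight $q$, as its length is $k(m+1)+q\leq R$.
    The assumed algorithm therefore returns a feasible word of weight $W\geq q/\rho(N^3)$.
    Deleting its last letter leaves an ideal with fewer than $(k+1)(m+1)$ letters.
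    This ideal contains at most $k$ complete groups, and the corresponding vertices induce at least $W-1$ edges.
    Take either these vertices or the endpoints of one edge, whichever induce more edges, and pad to $k$ vertices.
    The result induces at least $\max\{W-1,1\}\geq W/2$ edges.
\end{proof}

\begin{remark}\label{rem:eth}
    Manurangsi \cite{Man17} proved that, under the Gap Exponential Time Hypothesis, Densest $k$-Subgraph has no polynomial-time $N^{o(1)}$-approximation.
    If $\rho(t)=t^{o(1)}$, then its running maximum is also $t^{o(1)}$, so we may take $\rho$ nondecreasing, and $2\rho(N^3)=N^{o(1)}$.
    This gives Main Result 2 of \cite{SG26}, which excludes the ratio $\min\{\Delta,\conn\}^{o(1)}$ under that hypothesis.
    However, the revised paper \cite{Man26} reports that the hypothesis has since been refuted, which makes that formulation vacuous.
    The revision instead excludes the ratio $2^{(\log N)^{1-\varepsilon}}$ for every $\varepsilon\in(0,1)$, assuming that $n$-variable 3-SAT has no $O(2^{n^{1-\gamma}})$-time algorithm for any $\gamma>0$.
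    Under this assumption, Main Result~\ref{mr:hard} excludes the ratio $2^{(\log\min\{\Delta,\conn\})^{1-\varepsilon}}$ for every $\varepsilon\in(0,1)$.
\end{remark}

\end{document}
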